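\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sph}{\mathbb S^{n-1}}
\newcommand{\Ao}{\mathbf A}
\newcommand{\Bo}{\mathbf B}
\newcommand{\Eo}{\mathbf E}
\newcommand{\Jo}{\mathbf J}
\newcommand{\Ko}{\mathbf K}
\newcommand{\Lo}{\mathbf L}
\newcommand{\Mo}{\mathbf M}
\newcommand{\Ro}{\mathbf R}
\newcommand{\To}{\mathbf T}
\newcommand{\Wo}{\mathbf W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
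\DeclareMathOperator{\Io}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Single Detector Photoacoustic Tomography\\ with Variable Sound Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In photoacoustic tomography (PAT) the initial pressure of an acoustic wave is to be found from observations of the wave. The known uniqueness theorems for variable sound speed use data on a hypersurface or in an open set, and for constant speed no finite number of point detectors is enough. We prove that for a generic smooth sound speed, in free space of any dimension $n\ge2$, the signal at \emph{one point} determines the initial pressure. This remains true after any initial segment of the signal has been discarded. In even dimensions the source may have arbitrary compact support. In odd dimensions it lies inside the ball in which the speed varies. The speed in the body may also be prescribed, bounded and measurable, provided that the surrounding medium is perturbed generically by an arbitrarily small amount. In the plane, almost every pair of detectors suffices for every non-constant speed with contrast of one sign.
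\end{abstract}

\section{Introduction}

Let $n\ge 2$. A photoacoustic wave in an inhomogeneous medium is modelled by
\begin{equation}\label{forward}
\left\{\begin{aligned}
&\partial_t^2p(x,t)-c^2(x)\,\Delta p(x,t)=0 &&\text{for } (x,t)\in\R^n\times\R\\
&p(x,0)=f(x) &&\text{for } x\in\R^n\\
&\partial_tp(x,0)=0 &&\text{for } x\in\R^n\,.
\end{aligned}\right.
\end{equation}
Throughout, a \emph{sound speed} is a real function $c\in L^\infty(\R^n)$ that has a positive lower bound and equals one outside a bounded set. The initial pressure $f$ lies in $L^2_c(\R^n)$, where $L^2_c(\Omega)$ denotes the square integrable functions with compact support in $\Omega$. We put
\[
m\coloneqq c^{-2},\qquad q\coloneqq m-1,\qquad \Lo\coloneqq-c^2\Delta,
\]
and write $B_r$ for the open ball of radius $r$ about the origin. The operator $\Lo$ is self-adjoint on $L^2(\R^n,m\dd x)$ with domain $H^2(\R^n)$, and $p(\cdot,t)=\cos(t\sqrt\Lo)f$. For every point $x$ the signal $p(x,\cdot)$ is a well-defined distribution in time; see Lemma~\ref{lem:reg}.

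\subsection*{Single detector photoacoustic tomography}

For a set $S\subseteq\R^n$ of detector positions and a time $T\ge0$, define the \emph{late time wave transform}
\[
\Wo_{S,T}\colon f\mapsto p|_{S\times(T,\infty)}\,.
\]
The sound speed is known. The most basic question of PAT is for which $S$ the data determine $f$. Counting variables suggests that $S$ should be a hypersurface \cite{KK}. We show that for most sound speeds one point is enough.

\begin{itemize}
\item Fix $x_0\in\R^n$ and $R>0$. For a generic smooth sound speed that equals one outside $B_R$, the transform $\Wo_{\{x_0\},T}$ is injective on $L^2_c(B_R)$ for every $T$. For even $n$ it is injective on $L^2_c(\R^n)$. The speed in the body may also be arbitrary, with only a surrounding shell perturbed generically (Theorem~\ref{thm:main}).
\item If $n=2$ and $q\neq0$ does not change sign, then $\Wo_{S,T}$ is injective on $L^2_c(\R^2)$ for almost every two-point set $S$ (Corollary~\ref{cor:two}). Any homogeneous inclusion, however small or weak, is an example.
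\item If $n$ is even and such a contrast is radial, the bounded sets that fail to give uniqueness are exactly the subsets of harmonic cones with vertex at the center (Corollary~\ref{cor:radial}).
\end{itemize}
Some assumption on the speed is needed. If $c$ is invariant under the reflection in a hyperplane through $x_0$, every odd source is silent at $x_0$.

\subsection*{Related work}

For constant speed, Agranovsky and Quinto \cite{AQ} determined all uniqueness sets in the plane and conjectured a description by harmonic cones in higher dimensions. Their starting point, due to Lin and Pinkus, is that a non-uniqueness set lies in the zero set of a harmonic polynomial. No finite set gives uniqueness, nor does any algebraic set of codimension two; see \cite{Ag} and the references there. For variable speed, uniqueness is known for closed surfaces \cite{AK,SU} and for suitable open parts of them \cite{SU,St}. Nguyen, Haltmeier, Kowar and Do \cite{NHKD} proved uniqueness and stability for full field data, that is, for the exterior pressure at a single time. The present paper treats the opposite extreme of a single place.

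Imaging with one detector was proposed for a reverberant cavity in \cite{CB} and carried out experimentally with a scattering medium in \cite{DB}. In a closed cavity one point suffices if the eigenvalues are simple and no eigenfunction vanishes there. Generic properties of this type go back to \cite{Uh}. In free space that argument is unavailable, since the spectrum of $\Lo$ is continuous and has infinite multiplicity. We know of no earlier uniqueness theorem for finitely many point detectors in free space.

Our proofs use the compact support of $f$ to find discrete substitutes for the cavity modes. In even dimensions they come from the classical logarithmic branch point of the resolvent \cite{Va}. Low frequency expansions have been used in PAT for recovering the speed \cite{LU,KU}. In odd dimensions the substitutes are resonant states, and the main step is a completeness theorem for them. Its Phragm\'en--Lindel\"of scheme is that of Keldysh \cite{GK}, and its determinant bound is standard in scattering theory \cite{DZ}. Generic simplicity of resonances was proved in \cite{KZ}. We need a non-vanishing property instead, which we prove directly.

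\section{Uniqueness for a given sound speed}

\subsection{Preliminaries}

The following is the classical unique continuation theorem \cite[Section~17.2]{Ho}, combined with elliptic regularity.

\begin{lemma}\label{lem:ucp}
Let $\Omega\subseteq\R^n$ be open and connected, let $V\in L^\infty(\Omega)$ be complex valued, and let $u\in L^1_{\rm loc}(\Omega)$ solve $\Delta u=Vu$. Then $u\in C^1(\Omega)$, and $u=0$ if $u$ vanishes on a non-empty open set.
\end{lemma}

For $\theta\in C_0^\infty(\R)$ put $p_\theta\coloneqq\int\theta(t)p(\cdot,t)\dd t$.

\begin{lemma}\label{lem:reg}
We have $\sup|p_\theta|+\sup|\nabla p_\theta|\le C\norm{f}_{L^2}$. Here $C$ depends only on $n$, the upper and lower bounds for $c$, and the $L^1$ norms of finitely many derivatives of $\theta$. If $c_j\to c$ uniformly and $f_j\to f$ weakly in $L^2$, the corresponding functions $p_{j,\theta}$ converge locally uniformly to $p_\theta$.
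\end{lemma}

\begin{proof}
The functions $u_j\coloneqq p_{\theta^{(2j)}}$ satisfy $\Delta u_j=mu_{j+1}$ and $\norm{u_j}_{L^2}\le C\norm{\theta^{(2j)}}_{L^1}\norm f_{L^2}$. Finitely many applications of the interior $W^{2,s}$ estimate and the Sobolev embedding give the bound.

Further, $p_\theta=\varphi(\Lo)f$, where $\varphi$ is continuous on $[0,\infty)$ and vanishes at infinity. Such a $\varphi$ is a uniform limit of polynomials in $(1+\lambda)^{-1}$, and $(\Lo+1)^{-1}=(m-\Delta)^{-1}m$ depends continuously on $m$ in operator norm. Hence $p_{j,\theta}\to p_\theta$ weakly, and the uniform $C^1$ bound makes the convergence locally uniform.
\end{proof}

For the rest of this section suppose that
\begin{equation}\label{eq:standing}
S \text{ is bounded},\qquad 0\ne f\in L^2_c(\R^n),\qquad \Wo_{S,T}f=0\,.
\end{equation}
Replace $f$ by $p_\theta$, where $\theta\ge0$ is even, has integral one and is supported close to $0$. The new source is non-zero and its wave is $\theta*p$. By finite speed of propagation, its support is only slightly larger. After increasing $T$, we may therefore assume that $f$ and $p$ are bounded and continuous.

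Put $F\coloneqq mf$ and, for $\im k>0$,
\[
U(k)\coloneqq(\Lo-k^2)^{-1}f=\frac ik\int_0^\infty e^{ikt}p(\cdot,t)\dd t\,.
\]
By \eqref{eq:standing},
\begin{equation}\label{eq:entire}
k\mapsto k\,U(k)(x)\quad\text{extends to an entire function for every } x\in S\,.
\end{equation}
With the free resolvent $\Ro(k)\coloneqq(-\Delta-k^2)^{-1}$ we have
\begin{equation}\label{eq:LS}
U(k)=\Ro(k)\bigl(F+k^2q\,U(k)\bigr)\,.
\end{equation}
We regard \eqref{eq:LS} as an equation in $C(\bar D)$, where $D$ is a ball about the origin that contains $S$ and the supports of $f$ and $q$.

\subsection{Even dimensions}

Let $n$ be even. For $\tau>0$ the kernel of $\Ro(i\tau)$ is $(2\pi)^{-n/2}(\tau/|x-y|)^{n/2-1}K_{n/2-1}(\tau|x-y|)$. The series for the Bessel function gives
\begin{equation}\label{eq:log}
\Ro(i\tau)=\Ao_\lambda+(\log\tau)\,\Bo_\lambda,\qquad\lambda=\tau^2\,.
\end{equation}
Both $\Ao_\lambda$ and $\Bo_\lambda$ are entire in $\lambda$, as operators $L^\infty(D)\to C(\bar D)$ and as operators on $L^2(D)$. For real $\lambda$ their kernels are real and symmetric. Moreover, $\Bo_{-k^2}=C_n(-k^2)^{n/2-1}\Eo\Eo^*$ with a constant $C_n\ne0$ and
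\[
\Eo a(x)\coloneqq\int_{\sph}e^{ikx\cdot\omega}a(\omega)\dd\omega,\qquad
\Eo^*g(\omega)\coloneqq\int_De^{-ikx\cdot\omega}g(x)\dd x\,.
\]
For small complex $k$, write $\Ao=\Ao_{-k^2}$ and define
\[
\Jo\coloneqq(\Io-k^2\Ao q)^{-1},\qquad \Ko\coloneqq\Eo^*q\Jo\Eo,\qquad a\coloneqq\Eo^*(F+k^2q\Jo\Ao F)\,.
\]
All of these are holomorphic in $k$. For real $k$ the operator $q\Jo=\sum_jk^{2j}q(\Ao q)^j$ is symmetric, so $\Ko$ is compact and self-adjoint on $L^2(\sph)$.

\begin{lemma}\label{lem:krylov}
For all small $k>0$ and all $j\ge0$, the function $\Jo\Eo\Ko^ja$ vanishes on $S$. Moreover, $a$ does not vanish identically in $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:LS} and \eqref{eq:log}, for small $\tau>0$ we have $U(i\tau)=\mathcal U(\tau^2,\log\tau)$, where
\[
\mathcal U(\lambda,\alpha)\coloneqq\bigl(\Io+\lambda(\Ao_\lambda+\alpha\Bo_\lambda)q\bigr)^{-1}(\Ao_\lambda+\alpha\Bo_\lambda)F\,.
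\]
The Neumann series converges when $|\lambda|(1+|\alpha|)$ is small. It gives $\mathcal U=\sum_j\lambda^jU_j(\alpha)$ with polynomials $U_j$ satisfying $\norm{U_j(\alpha)}\le(C(1+|\alpha|))^{j+1}$. Thus $\sum_j\tau^{2j}U_j(\log\tau)$ is an asymptotic expansion of $U(i\tau)$ as $\tau\to0$. By \eqref{eq:entire}, it contains no logarithms at points $x\in S$. Hence $\mathcal U(\lambda,\alpha)(x)$ is independent of $\alpha$ for $x\in S$.

Now take $\lambda=-k^2$, and put $\beta=\alpha C_n(-k^2)^{n/2-1}$ and $a_\beta=\Eo^*(F+k^2q\,\mathcal U)$. Then $\mathcal U=\Ao(F+k^2q\,\mathcal U)+\beta\Eo a_\beta$, that is, $\mathcal U=\Jo\Ao F+\beta\Jo\Eo a_\beta$. Inserting this in the definition of $a_\beta$ gives $a_\beta=a+k^2\beta\Ko a_\beta$. Therefore
\[
\mathcal U=\Jo\Ao F+\beta\,\Jo\Eo(\Io-k^2\beta\Ko)^{-1}a\,,
\]
and expanding in $\beta$ proves the first assertion.

Suppose that $a$ vanishes identically. Taking $k=i\tau$, we see that $\Jo\Ao F$ solves \eqref{eq:LS}, and that $g=F-\tau^2qU(i\tau)$ satisfies $\int e^{\tau x\cdot\omega}g\dd x=0$ for all $\omega\in\sph$. By the addition theorem for Bessel functions, $U(i\tau)=\Ro(i\tau)g$ vanishes outside $D$. This holds for small $\tau$, and so for all $\tau>0$ by analyticity.

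The closed span of the functions $U(i\tau)$ is then a non-zero space of functions supported in $\bar D$. It is invariant under $(\Lo+1)^{-1}$ by the resolvent identity, and this operator is compact on it by Rellich's theorem. So $\Lo$ has a compactly supported eigenfunction, which contradicts Lemma~\ref{lem:ucp}.
\end{proof}

Let $\mathcal H_d$ be the space of real harmonic polynomials of degree at most $d$, and let $h^{(\ell)}$ be the homogeneous part of $h$ of degree $\ell$. We call $h\in\mathcal H_d$ with $h^{(d)}\ne0$ an \emph{eigenpolynomial} of $c$ if, for some $\mu\in\R$,
\begin{equation}\label{eq:eigenpol}
\int_{\R^n}q\,h\,g\dd x=\mu\int_{\sph}h^{(d)}g^{(d)}\dd\omega\qquad\text{for all } g\in\mathcal H_d\,.
\end{equation}
In particular, $h$ is orthogonal to $\mathcal H_{d-1}$ with respect to $q\dd x$.

\begin{theorem}[Uniqueness in even dimensions]\label{thm:even}
Let $n$ be even, let $c$ be any sound speed and let $S$ be bounded. If no eigenpolynomial of $c$ vanishes on $S$, then $\Wo_{S,T}$ is injective on $L^2_c(\R^n)$ for every $T$.
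\end{theorem}

\begin{proof}
Assume \eqref{eq:standing}. We claim that there is an integer $M$ such that, for all small $k>0$, there are $\kappa\in\R$ and $e\ne0$ with
\begin{equation}\label{eq:ek}
\Ko e=\kappa e,\qquad \Jo\Eo e=0\ \text{ on } S,\qquad\norm e\le Ck^{-M}\norm{\Eo e}_{C(\bar D)}\,.
\end{equation}
If $\Ko a$ vanishes identically in $k$, take $e=a$ and $\kappa=0$. The operator $\Eo$ is injective for $k>0$, so the holomorphic function $\Eo a$ vanishes only to finite order at $k=0$. Since $a$ is bounded, \eqref{eq:ek} follows.

Otherwise $\norm{\Ko a}\ge k^M/C$ for some $M$. Then $a$ has a non-zero projection $e$ onto an eigenspace of $\Ko$ with eigenvalue $|\kappa|\ge k^M/C$. This projection is a norm limit of polynomials in $\Ko$, so $\Jo\Eo e=0$ on $S$ by Lemma~\ref{lem:krylov}. Finally, $|\kappa|\norm e=\norm{\Eo^*q\Jo\Eo e}\le C\norm{\Eo e}$. This proves the claim.

Normalize $\norm{\Eo e}=1$. Let $e=\sum_\ell e_\ell$ be the expansion in spherical harmonics, each identified with a homogeneous harmonic polynomial. By Taylor's formula, the terms with $\ell>M$ contribute $O(k^{M+1}\norm e)=O(k)$ to $\Eo e$. For fixed $\ell$, the Funk--Hecke formula gives
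\[
\Eo e_\ell=\gamma_\ell(ik)^\ell e_\ell\cdot(1+O(k^2))\qquad\text{with }\gamma_\ell>0\,.
\]
Hence the polynomials $h_k\coloneqq\sum_{\ell\le M}\gamma_\ell(ik)^\ell e_\ell$ satisfy $\Eo e-h_k\to0$ as $k\to0$. Along a subsequence they converge to a complex harmonic polynomial $h\ne0$. Since $\Jo\to\Io$, also $\Jo\Eo e\to h$ uniformly on $\bar D$. Thus $h=0$ on $S$.

Let $d$ be the degree of $h$, and let $g$ be a homogeneous harmonic polynomial of degree $\ell\le d$. Pairing $\Ko e=\kappa e$ with $g/(\gamma_\ell(ik)^\ell)$ gives
\[
\int q\,h\,\bar g\dd x=\lim\ \kappa\,\gamma_\ell^{-2}k^{-2\ell}\int_{\sph}h_k^{(\ell)}\bar g\dd\omega\,.
\]
The choice $g=h^{(d)}$ shows that $\kappa\gamma_d^{-2}k^{-2d}$ has a real limit $\mu$. For $\ell<d$ the right hand side is then zero. So $h$ satisfies \eqref{eq:eigenpol}, and its real or its imaginary part is an eigenpolynomial vanishing on $S$.
\end{proof}

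\begin{corollary}[Two detectors in the plane]\label{cor:two}
Let $n=2$. Suppose that $c$ is not identically one, and that $c\le1$ everywhere or $c\ge1$ everywhere. Then $\Wo_{\{x_0,x_1\},T}$ is injective on $L^2_c(\R^2)$ for every $T$ and for all $(x_0,x_1)$ outside a countable union of proper algebraic subsets of $\R^4$.
\end{corollary}

\begin{proof}
The form $\int qhg\dd x$ is definite on $\mathcal H_d$. For $d\ge1$, the eigenpolynomials of degree $d$ lie in the orthogonal complement of $\mathcal H_{d-1}$ in $\mathcal H_d$, which has a basis $h_1,h_2$. None of them vanishes at both points unless $h_1(x_0)h_2(x_1)=h_2(x_0)h_1(x_1)$. This is a non-trivial polynomial equation for $(x_0,x_1)$. Eigenpolynomials of degree zero vanish nowhere.
\end{proof}

\begin{corollary}[Radial speeds]\label{cor:radial}
Let $n$ be even, and let $q\ne0$ be radial and of one sign. For a bounded set $S$, the transform $\Wo_{S,T}$ fails to be injective on $L^2_c(\R^n)$ if and only if a non-zero homogeneous harmonic polynomial vanishes on $S$. In the plane, two non-zero points give uniqueness if and only if the angle between them is an irrational multiple of $\pi$.
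\end{corollary}

\begin{proof}
Homogeneous harmonic polynomials of different degrees are orthogonal for the definite form $\int qhg\dd x$. So every eigenpolynomial is homogeneous. Conversely, if $h$ is homogeneous and harmonic, the wave generated by $\chi(|x|)h(x)$ has the form $\tilde p(|x|,t)h(x)$ and vanishes wherever $h$ does.
\end{proof}

\subsection{Odd dimensions}

Let $n\ge3$ be odd. Then the kernel of $\Ro(k)$ is entire in $k$, and it is bounded by $C(1+|k|)^n|x-y|^{2-n}$ on bounded sets when $\im k\ge0$. Moreover, $\Ro(k)-\Ro(-k)$ has the kernel $C_nk^{n-2}\int_{\sph}e^{ik(x-y)\cdot\omega}\dd\omega$; see \cite[Section~3.1]{DZ}.

The operator $\Mo(k)\coloneqq k^2\Ro(k)q$ is compact on $C(\bar D)$ and vanishes at $k=0$. By the analytic Fredholm theorem,
\[
U(k)=(\Io-\Mo(k))^{-1}\Ro(k)F
\]
is meromorphic in $\C$ and regular at $0$. A \emph{resonant state} is a function $\phi\neq0$ with $\phi=\Mo(k)\phi$ for some $k\in\C$. This equation extends $\phi$ to a solution of $(\Delta+k^2m)\phi=0$ on $\R^n$. In the same way, \eqref{eq:LS} extends $U(k)$ to $\R^n$.

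For constant speed there are no resonant states. We show that a weak reflector creates enough of them to detect every source.

\begin{condition}[Spherical reflector]\label{cond:refl}
There are radii $0<r_1<b$, an integer $N\ge0$ and a number $\gamma\ne0$ with the following properties. For $|x|\ge r_1$ we have $m(x)=m_0(|x|)$, where $m_0$ is continuous on $[r_1,b)$ and equals one on $(b,\infty)$, and
\[
m_0(r)-1=(\gamma+o(1))(b-r)^N\qquad\text{as } r\uparrow b\,.
\]
\end{condition}

Nothing is assumed about $c$ in $B_{r_1}$. The case $N=0$ describes a body immersed in a ball of a second fluid.

\begin{lemma}\label{lem:order}
If $U$ is entire, then $\norm{U(k)}_{L^2(D)}\le\exp(C(1+|k|)^\varrho)$ for some $\varrho$.
\end{lemma}

\begin{proof}
We work on $L^2(D)$, write $\langle k\rangle=1+|k|$, and denote singular values by $s_j$. For $\im k\ge0$, the kernel bound and elliptic regularity show that $\Ro(k)$ maps $L^2(D)$ to $H^2(D)$ with polynomially bounded norm. Hence $s_j(\Ro(k))\le C\langle k\rangle^Cj^{-2/n}$.

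Truncate the Taylor series in $x$ of the kernel of $\Ro(k)-\Ro(-k)$ at degree $J\ge C\langle k\rangle$. This gives an operator of rank at most $(J+1)^n$, with error $O(e^{-J})$. Therefore, for all $k\in\C$,
\[
s_j(\Mo(k))\le e^{C\langle k\rangle}\ \text{ for all } j,\qquad
s_j(\Mo(k))\le C\langle k\rangle^Cj^{-2/n}\ \text{ for } j\ge C\langle k\rangle^n\,.
\]
So $\Mo^n$ is of trace class, and Horn's inequality gives
\[
\Pi\coloneqq\prod_j\bigl(1+s_j(\Mo^n)\bigr)\le\prod_j\bigl(1+s_j(\Mo)^n\bigr)\le\exp(C\langle k\rangle^C)\,.
\]
The entire function $\mathcal D\coloneqq\det(\Io-\Mo^n)$ satisfies $\mathcal D(0)=1$, $|\mathcal D|\le\Pi$ and $\norm{\mathcal D\,(\Io-\Mo^n)^{-1}}\le\Pi$; see \cite[Theorem~V.5.1]{GK}. Since
\[
(\Io-\Mo^n)U=(\Io+\Mo+\dots+\Mo^{n-1})\Ro(k)F\,,
\]
the function $\mathcal DU$ has finite order. By Jensen's formula, the circular means of $\log^+(1/|\mathcal D|)$ grow at most polynomially. The same is then true of the circular means of the subharmonic function $\log^+\norm U$, and hence of this function itself.
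\end{proof}

Assume Condition~\ref{cond:refl}. Extend $m_0$ to a positive continuous function on $[0,b]$ that equals one near $0$. Put $r=be^s$, $s_1=\log(r_1/b)$ and $\nu=\ell+n/2-1$. If $Y$ is a spherical harmonic of degree $\ell$, then $r^{1-n/2}v(s)Y$ is annihilated by $-\Delta+\tau^2m_0$ precisely when
\begin{equation}\label{eq:ode}
v''=Qv,\qquad Q\coloneqq\nu^2+\tau^2r^2m_0(r)\,.
\end{equation}
Let $v$ be the solution that equals $I_\nu(\tau r)$ for small $r$. The functions $v_0\coloneqq I_\nu(\tau r)$ and $v_1\coloneqq K_\nu(\tau r)$ solve \eqref{eq:ode} with $Q$ replaced by $Q_0\coloneqq\nu^2+\tau^2r^2$. Let $y,y_0,y_1$ be the logarithmic derivatives of $v,v_0,v_1$ with respect to $s$, and put
\[
t_\ell\coloneqq\frac{\pi}{\sin\pi\nu}\,\frac{v_0(0)}{v_1(0)},\qquad
\Theta_\ell\coloneqq t_\ell\,\frac{y(0)-y_0(0)}{y(0)-y_1(0)},\qquad\Lambda\coloneqq\nu+|\tau|\,.
\]

\begin{lemma}\label{lem:ode}
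For each $\epsilon>0$ there are $\tau_0,\delta,C>0$ such that the following hold for all $\ell$, whenever $|\arg\tau|\le\pi/2-\epsilon$ and $|\tau|\ge\tau_0$.
\begin{enumerate}
\item $\int_{-\infty}^{s_1}|v|^2\dd s\le C\Lambda e^{-2\delta\Lambda}|v(0)|^2$.
\item $0<|y_0(0)-y_1(0)|\le C\Lambda^{N+2}|y(0)-y_0(0)|$.
\item $\Theta_\ell$ is finite and non-zero, and $\partial_{|\tau|}\log|\Theta_\ell|\ge1/C$ along rays from the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s_0<s_1$ with $m_0=1$ for $s\le s_0$, and let $s\in[s_0,0]$. Multiply \eqref{eq:ode} by $e^{-i\arg\tau}\bar v$, integrate and take real parts. This gives
\begin{equation}\label{eq:energy}
\int_{-\infty}^s\bigl(|v'|^2+(\nu^2+|\tau|^2r^2)|v|^2\bigr)\le C\,|v'(s)v(s)|\,.
\end{equation}
In particular, $v(s)\ne0$. The trace inequality on $[s-1/\Lambda,s]$, together with \eqref{eq:ode} and \eqref{eq:energy}, yields $|v'(s)|^2+\Lambda^2|v(s)|^2\le C\Lambda|v'(s)v(s)|$. Hence $|y(s)|\le C\Lambda$.

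The function $V(\sigma)=v(s+\sigma/\Lambda)/v(s)$ solves $V''=\Lambda^{-2}QV$. It has bounded Cauchy data at $0$ and, by \eqref{eq:energy}, bounded norm in $L^2(-\Lambda,0)$. Take any sequence of parameters with $|\tau|\to\infty$. Along a subsequence, $Q(s)/\Lambda^2$ tends to some $\zeta^2$ with $\re\zeta>0$, and $V$ tends to a solution of $V''=\zeta^2V$ in $L^2(-\infty,0)$. This solution is $e^{\zeta\sigma}$. The same argument applies to $v_0$, and to $v_1$ on the right half line. Thus, as $|\tau|\to\infty$,
\begin{equation}\label{eq:wkb}
y=\sqrt Q+o(\Lambda),\qquad y_0=\sqrt{Q_0}+o(\Lambda),\qquad y_1=-\sqrt{Q_0}+o(\Lambda)\,,
\end{equation}
uniformly in $\ell$ and $s\in[s_0,0]$. Both square roots have real part at least $\Lambda/C$. Therefore $|v(s_1)|\le e^{-\delta\Lambda}|v(0)|$, and (a) follows from \eqref{eq:energy}.

Integrating the derivative of the Wronskian of $v$ and $v_0$ gives
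\[
y(0)-y_0(0)=\tau^2\int_{s_0}^0r^2(m_0(r)-1)\exp\Bigl(-\int_s^0(y+y_0)\Bigr)\dd s\,.
\]
Substitute $s=\sigma/\Lambda$. By \eqref{eq:wkb} and dominated convergence, the right hand side equals
\[
\gamma\,b^{N+2}N!\;\tau^2\bigl(\sqrt{Q(0)}+\sqrt{Q_0(0)}\bigr)^{-N-1}(1+o(1))\,,
\]
uniformly in $\ell$. This proves (b). It also shows that the holomorphic function $\Theta_\ell/t_\ell$ has modulus comparable to $|\tau|^2\Lambda^{-N-2}$. That holds in a slightly larger sector too, so by Cauchy's estimate its logarithmic derivative is $O(1/|\tau|)$. On the other hand,
\[
\partial_{|\tau|}\log|t_\ell|=|\tau|^{-1}\re\bigl(y_0(0)-y_1(0)\bigr)\ge1/C\,.
\]
This gives (c).
\end{proof}

\begin{proposition}[Completeness of resonant states]\label{prop:complete}
Assume Condition~\ref{cond:refl}, and let $f\ne0$ have compact support in $B_{r_1}$. Then $U$ has a pole.
\end{proposition}

\begin{proof}
Suppose that $U$ is entire. We show that it is bounded in $L^2(B_{r_1})$. Fix $\epsilon>0$ with $4\epsilon\varrho<\pi$, where $\varrho\ge1$ is as in Lemma~\ref{lem:order}. Let $k=-i\tau$ with $|\arg\tau|\le\pi/2-\epsilon$ and $|\tau|$ large.

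The functions $q_1\coloneqq m-m_0(|x|)$ and $G\coloneqq F-\tau^2q_1U$ are supported in $\bar B_{r_1}$, and $(-\Delta+\tau^2m_0)U=G$. Let $V\in H^2(\R^n)$ be the square integrable solution of the same equation. Then $W\coloneqq U-V$ solves the homogeneous equation on $\R^n$.

Consider the coefficients of $r^{n/2-1}U$, $r^{n/2-1}V$ and $r^{n/2-1}W$ with respect to a normalized spherical harmonic of degree $\ell$. That of $W$ is $w\,v/v(0)$ for a number $w$. For $r>b$, that of $V$ is $\beta\,v_1/v_1(0)$ for a number $\beta$. For $r>b$ and $\im k>0$, that of $U$ is proportional to $(-ikr)^\nu K_\nu(-ikr)/r^\nu$, and this persists for all $k\neq0$ by analyticity. Since $2\nu$ is odd, $z^\nu K_\nu(z)$ is entire, and $z\mapsto-z$ changes it into $z^\nu(K_\nu(z)+\pi I_\nu(z)/\sin\pi\nu)$. For $k=-i\tau$ the coefficient of $U$ therefore has the form
\[
\alpha\bigl(v_1/v_1(0)+t_\ell\,v_0/v_0(0)\bigr)\,.
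\]
Matching values and derivatives at $s=0$ gives $w=\alpha(1+t_\ell)-\beta$ and $yw=\alpha(y_1+t_\ell y_0)-y_1\beta$. If $\Theta_\ell\ne-1$, it follows that
\begin{equation}\label{eq:match}
w=\frac{y_0(0)-y_1(0)}{y(0)-y_0(0)}\cdot\frac{\Theta_\ell}{1+\Theta_\ell}\,\beta\,.
\end{equation}

Call $\tau$ exceptional if $\bigl|\log|\Theta_\ell|\bigr|\le e^{-\delta\Lambda/2}$ for some $\ell$. By Lemma~\ref{lem:ode}(c), the exceptional points with $|\tau|\ge\rho$ on any ray have total length at most
\[
C\sum_\ell e^{-\delta(\nu+\rho)/2}\le Ce^{-\delta\rho/2}\,.
\]
If $\tau$ is not exceptional, then $|\Theta_\ell/(1+\Theta_\ell)|\le2e^{\delta\Lambda/2}$ for all $\ell$. Use \eqref{eq:match} and Lemma~\ref{lem:ode}(a),(b), and sum over an orthonormal basis of spherical harmonics. We obtain
\begin{equation}\label{eq:W}
\norm W_{L^2(B_{r_1})}\le Ce^{-\delta|\tau|/4}\norm V_{L^2(\partial B_b)}\le Ce^{-\delta|\tau|/4}\bigl(\norm F_{L^2}+|\tau|^2\norm U_{L^2(B_{r_1})}\bigr)\,.
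\end{equation}
The last step uses the trace theorem and the coercivity of $e^{-i\arg\tau}(-\Delta+\tau^2m_0)$. We also have $(-\Delta+\tau^2m)V=F-\tau^2q_1W$. Coercivity of this operator gives
\[
\norm U_{L^2(B_{r_1})}\le\norm V_{L^2}+\norm W_{L^2(B_{r_1})}\le C\norm F_{L^2}+C\norm W_{L^2(B_{r_1})}\,.
\]
Together with \eqref{eq:W}, this shows that $\norm U_{L^2(B_{r_1})}\le C$ for all large non-exceptional $\tau$.

The function $\log^+\norm U_{L^2(B_{r_1})}$ is subharmonic, and it grows at most polynomially by Lemma~\ref{lem:order}. The exceptional part of a unit disc about $\tau$ has exponentially small area. The mean value inequality therefore shows that $U$ is bounded in the whole sector $|\arg\tau|\le\pi/2-2\epsilon$.

In the opposite sector, which lies in $\im k>0$, the spectral theorem gives $\norm{U(k)}_{L^2}\le C|k|^{-2}$. The two remaining sectors have opening $4\epsilon<\pi/\varrho$, so $U$ is bounded there by the Phragm\'en--Lindel\"of principle. By Liouville's theorem, $U(k)=0$ in $B_{r_1}$ for all $k$. Since $\tau^2U(i\tau)\to f$ as $\tau\to+\infty$, we get $f=0$, a contradiction.
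\end{proof}

\begin{theorem}[Uniqueness in odd dimensions]\label{thm:odd}
Let $n$ be odd, let $c$ satisfy Condition~\ref{cond:refl} and let $S$ be bounded. If no resonant state vanishes on $S$, then $\Wo_{S,T}$ is injective on $L^2_c(B_{r_1})$ for every $T$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:standing} with $f\in L^2_c(B_{r_1})$. By Proposition~\ref{prop:complete}, $U$ has a pole $k_0\ne0$. By \eqref{eq:LS}, the leading Laurent coefficient at $k_0$ is a resonant state. By \eqref{eq:entire}, it vanishes on $S$.
\end{proof}

\section{Generic sound speeds}

For a compact set $K\subseteq\R^n$ with non-empty interior, let $\mathcal Y(K)$ be the Fr\'echet space of real functions in $C^\infty(\R^n)$ supported in $K$. Given a sound speed $c_*$, put
\[
\mathcal M(K)\coloneqq\{\eta\in\mathcal Y(K)\mid\operatorname{ess\,inf}(c_*^{-2}+\eta)>0\},\qquad c_\eta\coloneqq(c_*^{-2}+\eta)^{-1/2}\,.
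\]
The set $\mathcal M(K)$ is open and contains $0$. A property holds for \emph{generic} $\eta$ if it holds on a dense $G_\delta$ subset of $\mathcal M(K)$.

\subsection{Non-vanishing at a point}

Eigenpolynomials and resonant states are both covered by the following lemma.

\begin{lemma}\label{lem:generic}
Let $X$ be a complex Banach space and $e\in X^*$. Let $\To(z,\eta)$ be Fredholm operators of index zero on $X$, holomorphic in $(z,\eta)\in\C\times L^\infty(K)$. Suppose that the following hold for every $\eta$ in an open set $\mathcal V\subseteq\mathcal Y(K)$.
\begin{enumerate}
\item $\To(z,\eta)$ is invertible for some $z$.
\item If $0\ne\phi\in\ker\To(z,\eta)$ and $(\psi,\sigma)\in X^*\times\C$ satisfy
\[
\psi\circ\To(z,\eta)+\sigma e=0,\qquad\psi\bigl(\partial_\eta\To(z,\eta)[\zeta]\,\phi\bigr)=0\ \text{ for all }\zeta\in\mathcal Y(K),
\]
then $(\psi,\sigma)=0$.
\end{enumerate}
Then, for all $\eta\in\mathcal V$ outside a meagre set, $\ker\To(z,\eta)\cap\ker e=\{0\}$ for every $z\in\C$.
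\end{lemma}

\begin{proof}
The operator $\tilde\To\coloneqq(\To,e)\colon X\to X\times\C$ is Fredholm of index $-1$. For each $\rho$, the set of $\eta\in\mathcal V$ such that $\tilde\To(z,\eta)$ has a kernel for some $|z|\le\rho$ is closed in $\mathcal V$. Suppose that it has an interior point $\eta_*$.

By (a), $\To(z,\eta_*)$ fails to be invertible at only finitely many $z$ with $|z|\le\rho$. Near each of them, reduction to a finite matrix gives a holomorphic function of $(z,\eta)$ that vanishes exactly where $\To$ is not invertible. For $\eta$ near $\eta_*$, the number of zeros of these functions in small fixed discs is bounded. Move to an $\eta$ at which the number of distinct zeros is maximal. Near this $\eta$ the zeros do not split. They are therefore given by contour integrals, and are differentiable functions $z_i(\eta)$.

One of the finitely many closed sets $\{\eta\mid\ker\tilde\To(z_i(\eta),\eta)\ne\{0\}\}$ has interior points. Among these choose $\eta_0$ where the dimension of the kernel is minimal. The dimension is then locally constant, so the kernel varies continuously near $\eta_0$.

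Fix $\phi\ne0$ in the kernel at $\eta_0$. The cokernel has dimension at least two. Hence there is $\Psi=(\psi,\sigma)\ne0$ that annihilates both the range of $\tilde\To$ and the vector $\partial_z\tilde\To\,\phi$. Given $\zeta\in\mathcal Y(K)$, let $\tilde\To_s$ be the operator at $(z_i(\eta_0+s\zeta),\eta_0+s\zeta)$, and choose $\phi_s\in\ker\tilde\To_s$ with $\phi_s\to\phi$. Then $\Psi((\tilde\To_s-\tilde\To_0)\phi_s)=0$. Dividing by $s$ and letting $s\to0$ gives $\psi(\partial_\eta\To[\zeta]\phi)=0$. This contradicts (b).
\end{proof}

\begin{proposition}\label{prop:nonvanish}
Let $x_0\in\R^n$. For generic $\eta\in\mathcal M(K)$, no eigenpolynomial of $c_\eta$ (for even $n$) and no resonant state of $c_\eta$ (for odd $n$) vanishes at $x_0$.
\end{proposition}

\begin{proof}
Write $q=c_*^{-2}-1+\eta$, and let $e$ be evaluation at $x_0$.

Let $n$ be even and $d\ge1$. Take for $X$ the complexification of $\mathcal H_d$, identified with its dual by a basis. Let $\To(z,\eta)$ be the matrix of the bilinear form
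\[
(h,g)\mapsto\int qhg\dd x-z\int_{\sph}h^{(d)}g^{(d)}\dd\omega\,.
\]
Let $\mathcal V$ be the open set of $\eta$ for which $\int qhg\dd x$ is non-degenerate on $\mathcal H_{d-1}$. It is dense, because for $0\le\chi\in\mathcal Y(K)\setminus\{0\}$ the determinant of this form at $\eta+s\chi$ is a non-zero polynomial in $s$. On $\mathcal V$, the polynomial $\det\To(\cdot,\eta)$ has a non-zero leading coefficient, which gives (a).

In (b), $\psi$ is a harmonic polynomial with $\int\zeta\phi\psi\dd x=0$ for all $\zeta$. Thus $\psi=0$, and then $\sigma=0$ because $e\ne0$. Apply Lemma~\ref{lem:generic} for each $d$.

Let $n$ be odd. Take $X=C(\bar D)$, where $D$ is a ball containing $x_0$, $K$ and the support of $c_*-1$, and put $\To(k,\eta)=\Io-k^2\Ro(k)q$. Then $\To(0,\eta)=\Io$, which gives (a).

In (b), $k\ne0$ and $\psi$ is a measure on $\bar D$. The function $u\coloneqq\Ro(k)\psi$ is locally integrable on $\R^n$, and the first equation reads $\psi=k^2qu-\sigma\delta_{x_0}$. Hence $(\Delta+k^2m)u=\sigma\delta_{x_0}$. The second equation says that $\phi u=0$ in the interior of $K$. By Lemma~\ref{lem:ucp}, $\phi$ has no zeros in some ball inside $K$, so $u$ vanishes on that ball. The same lemma on $\R^n\setminus\{x_0\}$ gives $u=0$. Therefore $\sigma=0$ and $\psi=0$.
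\end{proof}

\subsection{The single detector result}

\begin{theorem}[Main uniqueness result]\label{thm:main}
Let $x_0\in\R^n$ and let $c_*$ be a sound speed.
\begin{enumerate}
\item Let $n$ be even, and let $K$ be any compact set with non-empty interior. For generic $\eta\in\mathcal M(K)$, the transform $\Wo_{\{x_0\},T}$ of the speed $c_\eta$ is injective on $L^2_c(\R^n)$ for every $T$.
\item Let $n$ be odd, let $c_*-1$ have compact support in $B_R$, and let $K=\{r_0\le|x|\le R\}$ with $0\le r_0<R$. For generic $\eta\in\mathcal M(K)$, the transform $\Wo_{\{x_0\},T}$ of the speed $c_\eta$ is injective on $L^2_c(B_R)$ for every $T$.
\end{enumerate}
\end{theorem}

The choice $c_*=1$ and $K=\bar B_R$ gives the statement for generic smooth speeds. If $K$ is disjoint from the body, the speed in the body remains unchanged.

\begin{proof}
(a): Combine Theorem~\ref{thm:even} and Proposition~\ref{prop:nonvanish}.

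(b): Fix a rational $r\in(0,R)$, an integer $T\ge0$, and an element $g$ of a countable dense subset of $L^2(\R^n)$. Let $\mathcal B$ be the set of sound speeds for which there is an $f$ supported in $\bar B_r$ with
\[
\norm f_{L^2}\le1,\qquad|\langle f,g\rangle|\ge1,\qquad\Wo_{\{x_0\},T}f=0\,.
\]
Every speed that violates the conclusion belongs to one of these countably many sets. By weak compactness and Lemma~\ref{lem:reg}, $\mathcal B$ is closed under uniform convergence of sound speeds. By Baire's theorem, it remains to show that $\{\eta\mid c_\eta\notin\mathcal B\}$ is dense in $\mathcal M(K)$.

Let $\eta\in\mathcal M(K)$ and let $N\ge1$ be an integer. We approximate $\eta$ in the $C^N$ norm in four steps.

First, $\eta$ vanishes to infinite order on $\partial B_R$. So it is close to some $\eta_1\in\mathcal M(K)$ supported in $B_{r_1}$, where $\max(r,r_0)<r_1<R$ and $B_{r_1}$ contains the support of $c_*-1$.

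Second, choose $b\in(r_1,R)$ and put
\[
w(x)\coloneqq\gamma\,\chi(|x|)\,(b-|x|)_+^{N+1}\,,
\]
where $\chi\in C_0^\infty((r_1,R))$ equals one near $b$ and $\gamma>0$ is small. Then $w$ is small in $C^N$, and $c_*^{-2}+\eta_1+w$ satisfies Condition~\ref{cond:refl} with exponent $N+1$.

Third, apply Proposition~\ref{prop:nonvanish} to this speed and to a closed ball contained in $\{r_0<|x|<r_1\}$. It provides an arbitrarily small smooth $\eta_2$, supported in that ball, such that no resonant state of $c_*^{-2}+\eta_1+\eta_2+w$ vanishes at $x_0$. Condition~\ref{cond:refl} still holds. By Theorem~\ref{thm:odd}, the corresponding speed is not in $\mathcal B$.

Fourth, replace $w$ by a mollification $\tilde w$ that is close to it in $C^N$. Since $\mathcal B$ is closed under uniform convergence, the speed stays outside $\mathcal B$. The function $\eta_1+\eta_2+\tilde w$ lies in $\mathcal M(K)$ and is as close to $\eta$ in $C^N$ as we wish.
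\end{proof}

\begin{remark}[Reconstruction from one signal]
Let $c$ be as in Theorem~\ref{thm:main}, and let $f$ be supported in $\bar B_r$, with $r<R$ if $n$ is odd. By Lemma~\ref{lem:reg}, for $\theta\in C_0^\infty((T,\infty))$ the measured number $p_\theta(x_0)$ equals $\langle f,w_\theta\rangle$, where $w_\theta\in L^2(B_r)$ depends only on $c$, $x_0$ and $\theta$. Injectivity means that these functions span a dense subspace of $L^2(B_r)$. Choose $\theta_1,\theta_2,\dots$ so that the $w_{\theta_j}$ still do. The orthogonal projection of $f$ onto the span of $w_{\theta_1},\dots,w_{\theta_j}$ is then computable from the signal, and it converges to $f$ in $L^2$ as $j\to\infty$.
\end{remark}

\section{Conclusion}

We have shown that an inhomogeneous sound speed can reduce the detector set of PAT from a hypersurface to one point, in free space and in every dimension $n\geq 2$. A detector set can miss a source only if it lies in the zero set of an eigenpolynomial, for even $n$, or of a resonant state, for odd $n$ and sources inside a weak spherical reflector. Generic speeds have no such zero at a prescribed point.

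These are uniqueness results. They use the signal on an unbounded time interval, and we prove no stability estimate. In odd dimensions we do not treat sources outside the ball in which the speed varies. The results also say nothing about constant speed, and so do not settle the conjecture of \cite{AQ}.

\end{document}
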